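\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathsf A}
\newcommand{\ba}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{$D$-dimensional Arrays of Josephson Junctions\\ beyond the Gaussian Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parisi related the Gaussian model of a $D$-dimensional Josephson array in a
magnetic field to the $q$-deformed oscillator. He left open the solution of the
array itself, whose spins have modulus one. We prove that its free energy and
its propagator approach those of the spherical model as $D\to\infty$, uniformly
in the field. For Parisi's generic field this holds at every temperature above
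the instability of the Gaussian model. Among orientations of the field with
bounded spectrum, we characterise those which lead to the $q$-deformed
oscillator. For the ordered orientation with flux $B$ we show that the critical
temperature is of order $D^{1-B/2\pi}$ in units of the coupling, instead of
$D^{1/2}$.
\end{abstract}

\section{Introduction}

The subject of this paper is the $XY$ model on $\Z^D$ in a constant magnetic
field, for large $D$. In a cube $\Lambda$ with $N$ sites its Hamiltonian is
\begin{equation}
H=-\sum_{x,y\in\Lambda}\ba\phi_x X_{xy}\phi_y,\qquad
X=(2D)^{-1/2}U,\qquad |\phi_x|=1 .
\end{equation}
The Hermitian matrix $U$ has entries of modulus one between nearest neighbours
and vanishes elsewhere. Each plaquette in the $\mu,\nu$ plane carries the flux
$\Theta_{\mu\nu}$. We are mainly interested in the fields of \cite{P},
\[
\Theta=BS,\qquad S_{\mu\nu}=-S_{\nu\mu}=\pm1\ \ (\mu\ne\nu),\qquad
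0<B<\pi,\qquad q=\cos B .
\]
We call $S$ the orientation. With $d\phi$ the uniform probability measure, we
want to compute the free energy
\[
p_D(\beta)=\lim_{\Lambda\uparrow\Z^D}\frac1N\log\int e^{-\beta H}d\phi .
\]

Two simpler models depend only on the density of states $\nu_D$ of the operator
$X$ on $\ell^2(\Z^D)$.
\begin{itemize}
\item The Gaussian model has propagator $(1-\beta X)^{-1}$ and exists for
$\beta\|X\|<1$.
\item The spherical model has free energy $p[\nu_D](\beta)$, where
\begin{equation}\label{sph}
p[\nu](\beta)=\inf_{\lambda>\beta\max\operatorname{supp}\nu}
\Big(\lambda-1-\int\log(\lambda-\beta t)\,\nu(dt)\Big).
\end{equation}
We denote by $\lambda_*$ the minimiser for $\nu_D$.
\end{itemize}

Parisi \cite{P} found that, for random $S$, $\nu_D$ tends to the vacuum
distribution $\nu_q$ of the position of the $q$-deformed oscillator. The support
of $\nu_q$ is $|t|\le 2/\sqrt{1-q}$. He asked whether the $XY$ model agrees
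with the spherical model at high temperature. Marinari, Parisi and Ritort
\cite{MPR} completed the proof of the oscillator formula, and argued that the
same diagrams survive in the two models at each order in $\beta$. Cappelli and
Colomo \cite{CC} solved the spherical model:
\[
p[\nu_q](\beta)=\frac{\beta^2}2+\frac{q\beta^4}4+\frac{q^2(3+q)\beta^6}6+\dots
\]

Agreement order by order does not determine $p_D$ at any fixed $\beta>0$,
because the usual convergence criteria require $\beta=O(D^{-1/2})$. The closest
rigorous computations of free energies concern other systems: dense
orthogonally invariant couplings and their universality class \cite{FMWW}, and
Ising models on sparse graphs \cite{MR}. Our main result answers Parisi's
question at fixed temperature.

\begin{theorem}\label{T1}
For every $\kappa<1$ there are $C,c>0$ with the following property. Let
$D\ge C$, let $\Theta$ be arbitrary, and suppose that $\beta\|X\|\le\kappa$ and
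$2\beta^2\le\kappa$. Then
\begin{gather}
|p_D(\beta)-p[\nu_D](\beta)|\le Ce^{-c\sqrt{\log D}},\label{main1}\\
\limsup_{\Lambda\uparrow\Z^D}\frac1N\sum_{x,y\in\Lambda}
\big|\lan\phi_x\ba\phi_y\ran-(\lambda_*-\beta X_\Lambda)^{-1}_{xy}\big|^2
\le Ce^{-c\sqrt{\log D}} .\label{main2}
\end{gather}
\end{theorem}

The second hypothesis follows from the first when $\|X\|\ge\sqrt2$. This is the
case for large $D$ whenever $\nu_D\to\nu_q$, and the theorem then covers the
whole region in which the Gaussian model exists. The statement is false for
every $\kappa>1$.

\begin{theorem}\label{T2}
Fix $B$ and a sequence of orientations with $K=\limsup_D\|X\|<\infty$. The
following are equivalent:
\begin{itemize}
\item[(a)] $\|S\|/D\to0$;
\item[(b)] $p_D(\beta)\to p[\nu_q](\beta)$ for all $0<\beta<1/K$;
\item[(c)] $p_D(\beta)\to p[\nu_q](\beta)$ for all sufficiently small $\beta>0$.
\end{itemize}
If the signs are independent and uniform, then almost surely $K<\infty$ and
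(a)--(c) hold.
\end{theorem}

Condition (a) says that $S$ is a quasirandom tournament \cite{CG}. At the
opposite extreme is the ordered orientation, $S_{\mu\nu}=1$ for $\mu>\nu$, which
was considered and set aside in \cite{P,MPR}.

\begin{theorem}\label{T3}
For the ordered orientation and every $D$,
\[
(3D)^{-B/2\pi}\le \|U\|/2D\le D^{-B/2\pi}.
\]
The $XY$ model has its transition at $\beta\|X\|=1$: as $D\to\infty$,
$p_D(b/\|X\|)$ tends to zero for $b<1$ and stays bounded away from zero for
$b>1$.
\end{theorem}

Section 2 collects some elementary facts. In section 3 we prove Theorem
\ref{T1}. Section 4 brings in the $q$-deformed oscillator. In section 5 we
estimate the critical temperature for random and for ordered orientations, and
section 6 lists what remains open. The appendix proves an inequality for a
single rotator, which is what allows us to reach $\beta\|X\|=1$.

\section{General considerations}

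In the gauge of \cite{P} we have $U=\sum_\mu(T_\mu+T_\mu^*)$, where
\begin{equation}\label{comm}
T_\mu\delta_y=\exp\Big(i\sum_{\nu<\mu}\Theta_{\mu\nu}y_\nu\Big)\delta_{y+e_\mu},
\qquad T_\mu T_\nu=e^{i\Theta_{\mu\nu}}T_\nu T_\mu .
\end{equation}
The monomial $T^y=T_1^{y_1}\cdots T_D^{y_D}$ sends $\delta_0$ to $\delta_y$. On
the von Neumann algebra generated by the $T_\mu$, the functional
$\tau(Y)=Y_{00}$ is a trace, and every diagonal entry of $Y$ equals $\tau(Y)$.
The measure $\nu_D$ is the distribution of $X$ under $\tau$.

Multiplying each $T_\mu$ by a phase is a gauge transformation, and it preserves
$\tau$. In particular the spectrum of $X$ is symmetric. Translated cubes are
gauge equivalent, so $p_D$ exists by the usual subdivision argument.

Let $\beta\|X\|\le\kappa<1$. The multiplier solves
$\tau(\lambda_*-\beta X)^{-1}=1$, and Jensen's inequality places it in $[1,2]$.
Since $\tau(X)=0$ and $\tau(X^2)=1$,
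\begin{equation}\label{energy}
\beta\,\partial_\beta p[\nu_D]=\lambda_*-1
=\frac{\beta^2}{\lambda_*}\,\tau\big(X^2(\lambda_*-\beta X)^{-1}\big)
\le\frac{\beta^2}{1-\kappa}.
\end{equation}

The ferromagnet shows that the range of Theorem \ref{T1} cannot be enlarged.
Take $\Theta=0$ and $\beta=b/\|X\|=b/\sqrt{2D}$ with $1<b<\sqrt2$. The
elementary mean field bound gives
\[
p_D\ge\sup_r\big(\log I_0(2br)-br^2\big)
\ge\sup_r\big(b(b-1)r^2-b^4r^4/4\big)=(b-1)^2/b^2 ,
\]
where $I_n$ is the modified Bessel function. On the other hand (\ref{sph})
gives $\limsup p[\nu_D]\le b-1-\log b\le(b-1)^2/2$, which is smaller.

\section{The high temperature phase}

Put $J=\beta X_\Lambda$. The hypotheses of Theorem \ref{T1} give
\begin{equation}\label{hyp}
\|J\|\le\kappa,\qquad 2\sum_y|J_{xy}|^2\le\kappa,\qquad |J_{xy}|\le\A_{xy},
\end{equation}
where $\A$ is the adjacency matrix of $\Z^D$ divided by $\sqrt{2D}$. These
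bounds survive the removal of sites. Constants in this section depend only on
$\kappa$.

We first show that the heat bath dynamics relaxes in a bounded time. We deduce
that the field at a vacant site is nearly Gaussian. This gives a closed
equation for the propagator.

\subsection{Relaxation}

Let $P_x$, $\Var_x$ and $\Cov_x$ be the expectation, variance and (bilinear)
covariance conditional on all spins except $\phi_x$. Set $\nabla_x=1-P_x$ and
$L=\sum_x\nabla_x$.

\begin{lemma}\label{gap}
Assume (\ref{hyp}) and $D\ge C$. In arbitrary site dependent external fields
coupled linearly to the spins, the spectral gap of $L$ is at least
$1-\kappa-CD^{-1/2}$.
\end{lemma}

For rotators with real couplings, the criterion of Bauerschmidt and Bodineau
\cite{BB} reads $\beta\|X\|<1/2$ in our units, and that of Leake and Li
\cite{LL} reads $\beta\sqrt{2D}<1$. We expand $\|Lf\|^2$ over pairs of sites, as
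in \cite{BCDP}. Wang \cite{W} combined this expansion with a two-spin estimate
for Ising spins; see also \cite{BLO,GSZ}. The new difficulty for rotators is
the second harmonic of a spin, which contributes at leading order.

We identify $\mathbb C$ with $\mathbb R^2$, so that $J_{xy}$ is $|J_{xy}|$ times
a rotation. For a real function $f$ put $\phi_x^\circ=\nabla_x\phi_x$ and
\[
u_x=\sqrt2\,\Cov_x(f,\phi_x),\qquad
Q_x=\Cov_x\big(f,\phi_x^\circ\phi_x^{\circ T}\big).
\]
Write $|Q|^2=\tr Q^2$. We prove in the appendix that
\begin{equation}\label{one}
|u_x|^2+|Q_x|^2\le\Var_x f .
\end{equation}
We claim that, for $x\ne y$ and $\epsilon=|J_{xy}|$ small enough,
\begin{multline}\label{two}
\lan\nabla_xf\,\nabla_yf\ran\ge-\lan u_x\cdot J_{xy}u_y\ran
-2\lan\tr(Q_xJ_{xy}Q_yJ_{xy}^T)\ran\\
-C\epsilon^3\lan(\nabla_xf)^2+(\nabla_yf)^2\ran .
\end{multline}

To prove this, condition on all the other spins. Let $\E$ and $\|\cdot\|$ refer
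to the resulting law of $(\phi_x,\phi_y)$. Put $a=\phi_x-\E\phi_x$,
$b=\phi_y-\E\phi_y$ and $W=2a\cdot J_{xy}b$. The density of the law with respect
to the product of its marginals is $1+O(\epsilon)$, uniformly in the fields. It
has the form $\exp(W+\chi_1(\phi_x)+\chi_2(\phi_y))$. If we normalise
$\E e^{\chi_2}=1$, then $\chi_1,\chi_2=O(\epsilon)$.

The density integrates to one in each variable, while $W$ integrates to zero.
Integrating over $\phi_y$ gives $\chi_1=O(\epsilon^2)$, and then integrating
over $\phi_x$ gives $\chi_2=O(\epsilon^2)$. The density is therefore
\begin{equation}\label{dens}
1+W+W^2/2+\chi_1+\chi_2+O(\epsilon^3).
\end{equation}

Decompose $f=\E f+g_1(\phi_x)+g_2(\phi_y)+r$, where $g_1,g_2$ have mean zero and
$r$ is orthogonal to all functions of one spin. Put
$n^2=\|g_1\|^2+\|g_2\|^2$. We have $P_xr=P_yr=0$, and $P_xg_1$ and $P_yg_2$ are
$O(\epsilon n)$. Hence $n^2\le C(\|\nabla_xf\|^2+\|\nabla_yf\|^2)$.

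By (\ref{dens}), a function of $\phi_x$ and a function of $\phi_y$ have
correlation $O(\epsilon)$. Consequently
\begin{align*}
\E[\nabla_xf\,\nabla_yf]&=\|r\|^2-\E[g_1g_2]+\E[P_xg_1\,P_yg_2]\\
&=\|r\|^2-\hat u_1\cdot J_{xy}\hat u_2
-2\tr(\hat Q_1J_{xy}\hat Q_2J_{xy}^T)+O(\epsilon^3n^2).
\end{align*}
Here $\hat u_1=\sqrt2\,\E[g_1a]$ and $\hat Q_1=\E[g_1aa^T]$, and
$\hat u_2,\hat Q_2$ are defined in the same way from $g_2$ and $b$.

It remains to remove the hats. We have $u_x=\sqrt2P_x[(g_1-P_xg_1+r)a]$,
$P_xa=O(\epsilon)$ and $\phi_x^\circ=a+O(\epsilon)$. Therefore
\[
\E u_x=\hat u_1+O(\epsilon^2n),\qquad
\|u_x-\E u_x\|+\|Q_x-\hat Q_1\|\le C(\epsilon n+\|r\|),
\]
and the same holds at $y$. Since $u_x$ depends only on $\phi_y$ and $u_y$ only
on $\phi_x$, their fluctuations have correlation $O(\epsilon)$. We obtain
\begin{align*}
\E[u_x\cdot J_{xy}u_y]&=\hat u_1\cdot J_{xy}\hat u_2
+O(\epsilon^3n^2+\epsilon^2\|r\|^2),\\
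\E\tr(Q_xJ_{xy}Q_yJ_{xy}^T)&=\tr(\hat Q_1J_{xy}\hat Q_2J_{xy}^T)
+O\big(\epsilon^2(\epsilon n+\|r\|)(n+\|r\|)\big).
\end{align*}
Both errors are $O(\epsilon^3n^2+\epsilon\|r\|^2)$. The positive term $\|r\|^2$
absorbs the second part, and (\ref{two}) follows.

Now sum (\ref{two}) over ordered pairs. By (\ref{hyp}),
\[
\sum_{x,y}u_x\cdot J_{xy}u_y\le\kappa\sum_x|u_x|^2,\qquad
2\sum_{x,y}|J_{xy}|^2|Q_x||Q_y|\le\kappa\sum_x|Q_x|^2 ,
\]
and $\sum_y|J_{xy}|^3\le D^{-1/2}$. Adding the terms $x=y$ and using
(\ref{one}) we get
\[
\lan(Lf)^2\ran\ge(1-\kappa-CD^{-1/2})\lan fLf\ran .
\]
The kernel of $L$ consists of the constants, so Lemma \ref{gap} is proved.

From now on $D$ is so large that the gap exceeds $\gamma=(1-\kappa)/2$. A
linear function $\ell=\sum c_z\phi_z$ then has variance at most $C\|c\|_2^2$ in
every external field. This bounds the Hessian of the logarithm of its Laplace
transform. In zero field $\ell$ is thus centred and sub-Gaussian, with
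parameter $C\|c\|_2$.

\subsection{The cavity field}

Fix $x\in\Lambda$ and let $k_s(z)=(e^{s\A})_{zx}$. We have
$k_s(x+z)=\prod_\mu I_{z_\mu}(2a)$ with $a=s/\sqrt{2D}$. The bounds
$I_0(2a)\le e^{a^2}$ and $I_n(2a)\le ae^{a^2}$ for $n\neq0$ give
\begin{equation}\label{kernel}
\sum_zk_s(z)^2=k_{2s}(x)\le e^{2s^2},\qquad
\max_{z\ne x}k_s(z)\le e^{s^2}D^{-1/2}.
\end{equation}
Let $h=\sum_zJ_{xz}\phi_z$, and let $\lan\cdot\ran_0$ be the Gibbs measure with
the site $x$ removed. We show that $h$ obeys the Gaussian integration by parts
formula. The method is that of second order Poincar\'e inequalities \cite{Ch}.

\begin{lemma}\label{stein}
Let $s\ge1$ and $\ell=\sum_{z\ne x}c_z\phi_z$, with $|c_z|\le sk_s(z)$ and
$\|c\|_2\le C$. Suppose that $F(h)$ and its first two derivatives are bounded by
$Ce^{3|h|}$. Then, with $\partial=\partial/\partial h$,
\[
\lan\ba\ell F(h)\ran_0=\lan\ba\ell h\ran_0\lan\partial F(h)\ran_0+O(\eta_s),
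\qquad \eta_s=e^{-\gamma s}+e^{Cs^2}D^{-1/2}.
\]
\end{lemma}

For the proof, let $\omega_z(f)$ be the largest change of $f$ when only $\phi_z$
changes. For $z\ne w$ let $\omega_{zw}(f)$ be the largest mixed second
difference in $\phi_z$ and $\phi_w$, and put $\omega_{zz}=0$.

The conditional density of $\phi_v$ has bounded first and second derivatives,
in $L^1$, with respect to the local field at $v$. These derivatives integrate
to zero. The product rule then gives, with $M=C_0\A$ and $C_0$ absolute,
\begin{align*}
\omega_z(P_vf)&\le\omega_z(f)+M_{zv}\,\omega_v(f),\\
\omega_{zw}(P_vf)&\le\omega_{zw}(f)+M_{zv}\,\omega_{vw}(f)
+M_{wv}\,\omega_{zv}(f)+M_{zv}M_{wv}\,\omega_v(f).
\end{align*}
For large $n$ the operator $1-tL/n$ is a convex combination of the identity and
the $P_v$, each $P_v$ having weight $t/n$. Iterating it $n$ times and letting
$n\to\infty$ we find
\begin{equation}\label{first}
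\omega_z(e^{-tL}\ell)\le2(e^{tM}|c|)_z .
\end{equation}
This bound holds for any linear function, with or without the site $x$.

The second differences of $\ell$ vanish, so the same iteration gives
\[
\omega_{zw}(e^{-tL}\ell)\le\int_0^t\sum_v
(Me^{(t-t')M})_{zv}\,\omega_v(e^{-t'L}\ell)\,(Me^{(t-t')M})_{vw}\,dt' .
\]
In the cavity system $v\ne x$, so the second bound in (\ref{kernel}) applies.
For $g=\int_0^se^{-tL}\ba\ell\,dt$ we obtain
\begin{equation}\label{second}
\omega_z(g)\le e^{Cs^2}D^{-1/2},\qquad
\omega_{zw}(g)\le e^{Cs^2}D^{-1/2}(e^{Cs\A})_{zw}.
\end{equation}

By Lemma \ref{gap}, $Lg=\ba\ell+O(e^{-\gamma s})$ in $L^2$. All exponential
moments of $h$ are bounded. Hence
\[
\lan\ba\ell F(h)\ran_0=\sum_z\lan\Cov_z(g,F(h))\ran_0+O(e^{-\gamma s}).
\]
Expand $F$ to first order in the change of $\phi_z$. The remainders add up to at
most $C\sum_z|J_{xz}|^2\omega_z(g)$, so
\[
\lan\ba\ell F(h)\ran_0=\lan Y\,\partial F(h)+Y'\,\ba\partial F(h)\ran_0+O(\eta_s),
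\]
where $Y=\sum_zJ_{xz}\Cov_z(g,\phi_z)$ and
$Y'=\sum_z\ba J_{xz}\Cov_z(g,\ba\phi_z)$.

The mean of $Y$ is $\lan(Lg)h\ran_0=\lan\ba\ell h\ran_0+O(e^{-\gamma s})$. The
mean of $Y'$ is $O(e^{-\gamma s})$, because $\lan\ba\ell\,\ba h\ran_0=0$ by the
global $U(1)$ symmetry. Finally (\ref{second}) gives
\[
\omega_w(Y)\le C\sum_z\A_{xz}\big(\omega_{zw}(g)+\A_{zw}\,\omega_z(g)\big)
\le e^{Cs^2}D^{-1/2}k_{Cs}(w).
\]
By Lemma \ref{gap} and (\ref{kernel}),
$\Var Y\le\gamma^{-1}\sum_w\omega_w(Y)^2\le e^{Cs^2}/D$. The same holds for
$Y'$. We may therefore replace $Y$ and $Y'$ by their means, which proves Lemma
\ref{stein}.

\subsection{The propagator and the free energy}

We now derive the linear equation for the propagator that is predicted by the
mean field theories of \cite{PP,OW}. Restoring the site $x$ reweights the
cavity measure by
\[
w(h)=\int e^{\ba\phi h+\phi\ba h}d\phi=\sum_{n\ge0}\frac{|h|^{2n}}{n!^2}\ge1,
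\qquad \partial\ba\partial w=w .
\]
Define
\[
\lambda_x=1+\lan h\ba\phi_x\ran=1+\lan h\,\partial w\ran_0/\lan w\ran_0 .
\]
Since $0\le h\,\partial w\le|h|^2w$, we have $1\le\lambda_x\le1+C\beta^2$. Lemma
\ref{stein}, applied with $F=\ba\partial w$ and with $F=hw$, gives
\begin{equation}\label{cav}
\lan\phi_x\ba\ell\ran=\lan h\ba\ell\ran_0+O(\eta_s),\qquad
\lan h\ba\ell\ran=\lambda_x\lan h\ba\ell\ran_0+O(\eta_s).
\end{equation}

Let $\Gamma_{xz}=\lan\phi_x\ba\phi_z\ran$, let $\lambda$ be the diagonal matrix
of the $\lambda_x$, and put $R=(\lambda-J)\Gamma-1$. Then $R_{xx}=0$ and
$\|R\|\le C$. By (\ref{cav}), $\sum_zR_{xz}\ba c_z=O(\eta_s)$ for every $c$
allowed in Lemma \ref{stein}.

The row of $R$ is itself close to such a vector. Put $\ell_0=\lambda_x\phi_x-h$
and use the dynamics of the full system. For $z\ne x$ and $t\ge1$,
\[
R_{xz}=\lan\ell_0\ba\phi_z\ran
=\int_0^t\lan\Cov_z(e^{-t'L}\ell_0,\ba\phi_z)\ran\,dt'
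+\lan(e^{-tL}\ell_0)\ba\phi_z\ran=c_z+c'_z .
\]
Lemma \ref{gap} gives $\|c'\|_2\le Ce^{-\gamma t}$, and hence $\|c\|_2\le C$.
The bound (\ref{first}) gives $|c_z|\le sk_s(z)$ with $s=Ct$. Taking $t$ to be
a small multiple of $\sqrt{\log D}$, we conclude that
\begin{equation}\label{row}
\sum_z|R_{xz}|^2=\sum_zR_{xz}(\ba c_z+\ba c'_z)\le\eta,\qquad
\eta=Ce^{-c\sqrt{\log D}} .
\end{equation}

It remains to show that $\lambda$ is close to the constant $\lambda_*$. The
matrices $G=(\lambda-J)^{-1}$ and $G_*=(\lambda_*-J)^{-1}$ are bounded above
and below by positive constants. Write $\|\cdot\|_2$ for the Hilbert--Schmidt
norm. From $\Gamma-G=GR$ and (\ref{row}) we get $\|\Gamma-G\|_2^2\le C\eta N$.

Now $\Gamma_{xx}=1$. By the Neumann series, $(G_*)_{xx}$ tends to
$\tau(\lambda_*-\beta X)^{-1}=1$ far from the boundary of $\Lambda$. With
$d=\lambda-\lambda_*$ we have $G_*-G=GdG_*$, and therefore
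\[
c\|d\|_2^2\le\tr(dGdG_*)=\sum_xd_x(G_*-G)_{xx}
\le\|d\|_2\big(C\eta N+o(N)\big)^{1/2}.
\]
Thus $\|d\|_2^2$ and $\|G-G_*\|_2^2$ are at most $C\eta N+o(N)$. This proves
(\ref{main2}).

The energy is $-\beta\lan H\ran=\sum_x(\lambda_x-1)$. Compare this with
(\ref{energy}). As $\Lambda\uparrow\Z^D$, the $\beta$ derivatives of the two
free energies differ by at most $C\min(\beta,\sqrt\eta/\beta)\le C\eta^{1/4}$.
The derivatives are uniformly bounded, and the estimate holds at every smaller
$\beta$. Integrating from $\beta=0$ gives (\ref{main1}) and completes the proof
of Theorem \ref{T1}.

\section{When the $q$-deformed oscillator appears}

We claim that the moments of $\nu_D$ converge to those of $\nu_q$ if and only
if $\|S\|/D\to0$. The case of random signs is the computation of \cite{P},
which is a relative of Speicher's central limit theorem \cite{S}.

Up to $O(1/D)$, only circuits using $n$ different directions contribute to
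$\tau(X^{2n})$. Such a circuit is specified by a diagram $\pi$ of $n$ chords,
with a direction $\mu_a$ and a sign $\sigma_a$ for each chord $a$. Number the
chords by their first ends. By (\ref{comm}), each crossing pair $a<b$
contributes the factor $q+i\sigma_a\sigma_bS_{\mu_a\mu_b}\sin B$.

Expand the product of these factors and average over the signs. Only those
subgraphs $F$ of the crossing graph survive in which all degrees are even:
\begin{equation}\label{mom}
\tau(X^{2n})=\sum_\pi\sum_{F}q^{\,{\rm cr}(\pi)-|F|}(i\sin B)^{|F|}\,t(F)+O(1/D).
\end{equation}
Here ${\rm cr}(\pi)$ is the number of crossings, and $t(F)$ is the average of
$\prod_{ab\in F,\,a<b}S_{\mu_a\mu_b}$ over all choices of directions.

The terms with $F$ empty give the moment $G_n=\sum_\pi q^{{\rm cr}(\pi)}$ of
$\nu_q$ \cite{P,MPR}. In any other term, fix all directions except those at the
ends of one edge of $F$. This shows that $|t(F)|\le\|S\|/D$, which proves one
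half of the claim.

For the converse we use $n=4$ and $n=5$. Terms with $|F|$ odd are imaginary and
drop out. On five vertices there remain three nonempty graphs.
\begin{itemize}
\item Two triangles with a common vertex give zero, since $(S^3)_{\mu\mu}=0$.
\item The complete graph gives zero, since its product is totally antisymmetric.
\item A cycle of length four gives $\pm\theta$, where
$\theta=D^{-4}\tr S^4\ge(\|S\|/D)^4$. The sign is negative for the cycle $1234$
and positive for $1243$ and $1324$.
\end{itemize}
The diagrams of four chords which contain such a cycle are the rotations of
three words:
\begin{center}
\begin{tabular}{cccc}
word & rotations & weight of each & $m_4$\\ \hline
$abcdabcd$ & $1$ & $(1+1-1)q^2$ & $q^4$\\
$abcdbacd$ & $4$ & $q$ & $(3q^4+q^2)/4$\\
$abcdbadc$ & $2$ & $1$ & $(q^4+q^2)/2$
\end{tabular}
\end{center}
A fifth chord encloses $j$ consecutive letters in $9-j$ ways, for $0\le j\le8$.
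It brings a factor $q$ for each letter enclosed exactly once. For $j=4$ the
average of this factor over rotations is the entry $m_4$. For $j\ne4$ the
factor is $q^{\min(j,8-j)}$, because any three cyclically consecutive letters
of these words are different. Hence
\[
\tau(X^{2n})=G_n+P_n(q)\,\theta\sin^4B+O(1/D),\qquad n=4,5,
\]
with
\begin{align*}
P_4&=2+4q+q^2,\\
P_5&=P_4\,(10+10q+10q^2+10q^3+5q^4)+5(1+q)(q^2-q^4).
\end{align*}
The only zero of $P_4$ in $(-1,1)$ is $\sqrt2-2$, and $P_5$ does not vanish
there. Convergence of these two moments thus forces $\theta\to0$, and the claim
is proved.

We can now prove the equivalence in Theorem \ref{T2}. Under (a) we have
$\nu_D\to\nu_q$, so $K\ge2/\sqrt{1-q}>\sqrt2$. Theorem \ref{T1} then applies to
every $\beta<1/K$. The expression in (\ref{sph}) converges uniformly for
$\lambda\in[1,2]$, and (b) follows. Clearly (b) implies (c).

Assume (c), and let $\nu$ be a limit point of $\nu_D$. By Theorem \ref{T1},
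$p[\nu]=p[\nu_q]$ for small $\beta$. By (\ref{energy}) the two multipliers
agree. Both Stieltjes transforms therefore equal $\beta$ at the point
$\lambda_*/\beta$. These points fill a half line, so $\nu=\nu_q$. The supports
are uniformly bounded, so the moments converge and (a) follows.

\section{The critical temperature}

\subsection{Random orientation}

For independent signs, the standard net estimate gives $\|S\|\le C_1\sqrt D$
with probability at least $1-e^{-D}$. To finish the proof of Theorem \ref{T2}
we must show that $\|U\|=O(\sqrt D)$ almost surely. This does not follow from
the moments. Constants may now depend on $B$.

We add the directions one at a time. Put
\[
U_k=\sum_{\mu\le k}(T_\mu+T_\mu^*),\qquad E_k=\|U_k\|,\qquad
b=\sqrt D,\qquad Z_k=\tau(e^{bU_k}),
\]
and let $\delta=(1-|q|)/4$ and $l=\lceil2/\delta\rceil$.

A randomly translated partition of $\Z^k$ into cubes of side $l$ cuts each link
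with probability $1/l$. Some unit vector $f$ supported in one cube thus has
$(f,U_kf)\ge(1-\delta/2)E_k$. Write $f=Y\delta_0$ with $Y=\sum f(y)T^y$, so that
$\|Y\|^2\le l^D$. By the trace property and Jensen's inequality,
\begin{equation}\label{low}
Z_k\ge l^{-D}\tau(Y^*e^{bU_k}Y)\ge l^{-D}e^{b(1-\delta/2)E_k}.
\end{equation}

Condition on the upper left $k\times k$ block of $S$, and suppose that its norm
is at most $C_1\sqrt D$. Let $\E$ be the average over the new signs
$s_\mu=S_{k+1,\mu}$, and put $T=T_{k+1}$. Then
\[
TU_kT^*=qU_k+i\sin B\sum_{\mu\le k}s_\mu(T_\mu-T_\mu^*).
\]
We split the signs into creation and annihilation operators, as in \cite{Bi}.
On functions of the signs, multiplication by $s_\mu$ is $a_\mu+a_\mu^*$, where
$a_\mu^*$ inserts $s_\mu$ into a monomial which lacks it and kills the other
monomials. Put $c_\mu=a_\mu^*T_\mu$ and $A=\sum c_\mu$, and let $\mathcal N$ be
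the degree operator. Relation (\ref{comm}) gives
\[
A^*A=k-(1+q)\mathcal N+qAA^*-i\sin B\sum_{\mu,\nu}S_{\mu\nu}c_\nu c_\mu^* .
\]
The last term is at most $C_1\sqrt D\,\mathcal N$. The norm $\alpha_j$ of $A$ in
degree $j$ therefore satisfies
$\alpha_j^2\le D+C_1j\sqrt D+|q|\alpha_{j-1}^2$. So $\alpha_j\le C\sqrt D$ for
$j\le n=\lceil b/\delta\rceil$. The same holds with $T_\mu^*$ in place of
$T_\mu$.

Starting from degree zero, $n$ factors reach at most degree $n$. We obtain
\[
\|\E(TU_kT^*)^{2n}\|\le(|q|E_k+C\sqrt D)^{2n}.
\]
Suppose that $E_k\ge C_2\sqrt D$ with $C_2$ large. Let $\Pi$ be the spectral
projection of $U_k$ on $[(1-2\delta)E_k,E_k]$. Then
\begin{equation}\label{mix}
\|\E\,T\Pi T^*\|\le\Big(\frac{1-3\delta}{1-2\delta}\Big)^{2n}\le e^{-2b},
\end{equation}
and $T^*\Pi T$ has the same law as $T\Pi T^*$.

Let $V=T+T^*$ and $W=\Pi V\Pi$. Since $\|V\|\le2$, the off-diagonal part of $V$
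is at most $(4/b)\Pi+b(1-\Pi)$. For large $C_2$ this gives
\[
U_{k+1}\le\Pi(U_k+W+4/b)\Pi+(1-\delta)E_k(1-\Pi).
\]
By monotonicity of the trace exponential and the Golden--Thompson inequality
\cite{R},
\[
Z_{k+1}\le e^4\,\tau(e^{bU_k}e^{bW})+e^{b(1-\delta)E_k}.
\]
By (\ref{low}) the last term is at most $Z_k$, again for large $C_2$. The gauge
transformation $T\to-T$ allows us to replace $e^{bW}$ by
$\cosh bW\le1+e^{2b}W^2/4$. Moreover $W^2\le2\Pi(T\Pi T^*+T^*\Pi T)\Pi$. Hence
(\ref{mix}) gives $\E Z_{k+1}\le(2e^4+1)Z_k$.

If instead $E_k<C_2\sqrt D$, then $Z_{k+1}\le e^{(C_2+2)D}$. Let $z_k$ be the
full expectation of $Z_k$ on the event that the $k\times k$ block has norm at
most $C_1\sqrt D$. These events decrease with $k$, so
\[
z_{k+1}\le(2e^4+1)z_k+e^{(C_2+2)D},\qquad z_D\le e^{CD}.
\]
Markov's inequality and (\ref{low}) give $E_D\le C\sqrt D$ with probability at
least $1-2e^{-D}$. The Borel--Cantelli lemma completes the proof of Theorem
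\ref{T2}.

\subsection{Ordered orientation}

Consider any unitaries $v_\mu$ obeying the commutation relations (\ref{comm}),
and a unit vector $\psi$. After a change of phases we may assume that
$m_\mu=(\psi,v_\mu\psi)\ge0$. The vectors $\Psi_y=(v^y)^*\psi$ satisfy
\begin{equation}\label{Psi}
U_{y+e_\mu,y}\,(\Psi_{y+e_\mu},\Psi_y)=m_\mu .
\end{equation}
Restricting $\Psi$ to a large cube gives $\|U\|\ge2\sum m_\mu$. The $T_\mu$ are
one possible choice of the $v_\mu$. Hence $m_D(B)=\|U\|/2D$ is the supremum of
$D^{-1}\sum m_\mu$ over all such systems.

For the lower bound we use the standard representation of anyons by vertex
operators. Divide $[0,\pi]$ into $D$ equal intervals. For odd $n>0$, let
$g_\mu(n)$ be the average of $\sqrt{2/n}\,e^{int}$ over the $\mu$-th interval.
From
\[
\sum_{n\ \rm odd}\frac2ne^{int}=\log\cot\frac{|t|}2+\frac{i\pi}2\,{\rm sign}\,t
\qquad(0<|t|<\pi)
\]
we get ${\rm Im}(g_\nu,g_\mu)=\pi/2$ for $\mu>\nu$, and
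$\|g_\mu\|^2\le\log(2D/\pi)+3/2\le\log3D$. The Weyl operators of the vectors
$\sqrt{B/\pi}\,g_\mu$ on Bose Fock space satisfy (\ref{comm}). Their vacuum
expectations are
\[
\exp(-B\|g_\mu\|^2/2\pi)\ge(3D)^{-B/2\pi}.
\]

For the upper bound we use the fact that fluxes add under tensor products, a
device used for dilations in \cite{GPSS}. At flux $\pi$ the real parts of the
$v_\mu$ anticommute, so $m_D(\pi)\le D^{-1/2}$. Tensoring an arbitrary system of
flux $B$ with the Weyl system of flux $\pi-B$ gives
$m_D(B)\le\sqrt3\,D^{-B/2\pi}$.

To remove the constant, take two ordered systems $v$ and $v'$, and one tensor
copy $v'^{(\mu)}$ of $v'$ for each $\mu$. The operators
$v_\mu\otimes v'^{(\mu)}_\nu$, in lexicographic order, form an ordered system.
Thus $m_D^k\le m_{D^k}\le\sqrt3\,D^{-kB/2\pi}$ for every $k$, and
$m_D\le D^{-B/2\pi}$.

In particular $\|X\|\to\infty$. For $b<1$, Theorem \ref{T1} and (\ref{energy})
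give $p_D(b/\|X\|)\to0$.

For $b>1$, fix $b'\in(1,b)$ and choose a system with
$2b\sum m_\mu\ge b'\|U\|$. Let $\zeta$ be the circular complex Gaussian field
with $\E\ba\zeta_x\zeta_y=(\Psi_x,\Psi_y)$. Put
$\xi_x=\epsilon\zeta_x1_{|\zeta_x|\le R}$ and
$\alpha=\E|\zeta_x|^21_{|\zeta_x|\le R}$. In the Gibbs variational principle use
the product measure with densities $1+2{\rm Re}\,\ba\xi_x\phi_x$. Its means are
$\xi_x$, and its relative entropy at $x$ is $|\xi_x|^2+O(|\xi_x|^4)$.

By (\ref{Psi}), the Hermite expansion of $\E[\ba\xi_xU_{xy}\xi_y]$ on a link in
direction $\mu$ has nonnegative terms. The first term is
$\epsilon^2\alpha^2m_\mu$. Therefore
\[
p_D(b/\|X\|)\ge\epsilon^2(b'\alpha^2-\alpha)-C\epsilon^4 .
\]
For large $R$ and then small $\epsilon$ this is positive and independent of
$D$. Theorem \ref{T3} is proved.

\section{Open problems}

For random orientation our range is $\beta<1/K$, that is, the true domain of
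the Gaussian model. We have proved that $2/\sqrt{1-q}\le K<\infty$. The
equality $K=2/\sqrt{1-q}$ is the exchange of limits conjectured in \cite{P}, and
it is not proved here.

The spherical model has its transition at a lower temperature than the Gaussian
model \cite{MPR,CC}. The array with a generic field is expected to follow the
spherical solution below the Gaussian threshold. The example of section 2 shows
that a proof must use more about the field than the bounds (\ref{hyp}).

Finally, our error term is surely not optimal. The diagrammatic expansion
suggests a correction of order $1/D$.

\section{Appendix}

Let $\phi=(c,s)=(\cos\vartheta,\sin\vartheta)$ have density proportional to
$e^{tc}$, and put $\phi^\circ=\phi-\E\phi$. We prove that, for every vector $a$
and every symmetric matrix $Q$,
\begin{equation}\label{dual}
\Var\big(\sqrt2\,a\cdot\phi+\phi^\circ\cdot Q\phi^\circ\big)\le|a|^2+|Q|^2 .
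\end{equation}
Inequality (\ref{one}) follows by taking $a=u_x$ and $Q=Q_x$ and applying the
Cauchy--Schwarz inequality. By continuity we may assume $t>0$.

The ratios $r_n=I_n(t)/I_{n-1}(t)$ satisfy $1/r_n=2n/t+r_{n+1}$ and decrease
with $n$ \cite{A}. Put $m=r_1=\E c$, $\rho=r_2$, $u=m^2$ and $y=m/t$.
Integration by parts gives
\[
\E s^2=y=\frac{1-m\rho}2,\qquad \E s^2c=y\rho,\qquad \E s^4=\frac{3y\rho}t,
\qquad \Var c=m'=1-y-u .
\]
The recurrence gives $\rho\le t/4$ and $m/2\le\rho\le m$. We also need
\begin{equation}\label{ric}
y\ge\frac{1-u}{2-u},\qquad\hbox{or equivalently}\qquad
m-\rho\ge m\,\frac{1-u}{2-u}.
\end{equation}
This says that $\psi(t)=m(2-u)/(1-u)-t$ is nonnegative. We have $\psi(0)=0$.
Wherever $\psi\le0$ we have $m'\ge(1-u)^2/(2-u)$, and so
\[
\psi'=\frac{2-u+u^2}{(1-u)^2}\,m'-1>0 .
\]
Thus $\psi$ cannot become negative.

The parts of the function in (\ref{dual}) which are odd and even in $\vartheta$
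are uncorrelated. We treat them separately.

The odd part is $\sqrt2\,s\,(a_2+b(c-m))$ with $b=\sqrt2Q_{12}$. Under the law
weighted by $s^2/y$, the variable $c$ has mean $\rho$ and variance
\[
1-3\rho/t-\rho^2=\rho/t-\rho(\rho-r_3)\le1/4 .
\]
Put $d=m-\rho$, so that $2d^2\le m\rho$. The variance of the odd part is at most
\[
2y\big((a_2-bd)^2+b^2/4\big)\le(1-m\rho)(1+2d^2)(a_2^2+b^2)\le a_2^2+2Q_{12}^2 .
\]

Up to a constant, the even part is $\alpha c+\sigma g$, where
\[
g=s^2+mc,\qquad \alpha=\sqrt2\,a_1-m(Q_{11}+Q_{22}),\qquad \sigma=Q_{22}-Q_{11}.
\]
We have $\Cov(c,s^2)=-yd\le0$ and $\Cov(c,g)=m\Var c-yd$. From (\ref{ric}) we
obtain three estimates:
\begin{gather*}
\Var c\le\frac{(1-u)^2}{2-u}
=\frac1{2(1+u)}-\frac u2\cdot\frac{1+2u(1-u)}{2+u(1-u)}
\le\frac1{2(1+u)}-\frac u4,\\
-\frac m4\le-yd\le\Cov(c,g)\le\frac{m(1-u)^3}{(2-u)^2}\le\frac{m(1-u)}4,\\
\Var g\le\Var s^2+m\Cov(c,g)\le y\Big(\frac34-y\Big)+\frac{u(1-u)}4
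\le\frac9{64}+\frac1{16}<\frac14 .
\end{gather*}
Together they give
\[
\Var(\alpha c+\sigma g)
\le\frac{\alpha^2}{2(1+u)}+\frac{\sigma^2}2-\frac{(m|\alpha|-|\sigma|)^2}4 .
\]
By Cauchy--Schwarz, $\alpha^2\le2(1+u)\big(a_1^2+(Q_{11}+Q_{22})^2/2\big)$. The
variance of the even part is therefore at most $a_1^2+Q_{11}^2+Q_{22}^2$. Adding
the two parts proves (\ref{dual}).

\end{document}
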